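# A short proof that mild solutions of nonlinear Young equations are classical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addona, Lorenzi and Tessitore proved that the parabolic equation $dy=Ay\,dt+\sigma(y)\,dx$, driven by a Hölder path of exponent greater than $1/2$, has a unique mild solution, and that this solution lies in $D(A)$ at all positive times. We give a short, self-contained proof. Young's classical inequality and one geometric decomposition show that the Young convolution satisfies a weakly singular Volterra inequality, just as a Lebesgue convolution does. This inequality gives both global well-posedness and the full spatial regularity, with no semigroup sewing lemma, continuation argument or bootstrap. It also gives the optimal blow-up rate at $t=0$.

## 1. Setting and theorem

We study

$$dy(t)=Ay(t)\,dt+\sigma(y(t))\,dx(t),\quad 0<t\le T,\qquad y(0)=\psi, \tag{1}$$

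under the following hypotheses, taken from [1].

**The semigroup.** The operator $A$ generates a semigroup $S(t)$ on a Banach space $X$. Strong continuity at $t=0$ is not assumed. There are Banach spaces $(X_\gamma,|\cdot|_\gamma)$, $0\le\gamma<2$, with $X_0=X$, $X_1=D(A)$, and $X_\gamma\hookrightarrow X_\zeta$ for $\zeta\le\gamma$. For $0<t\le T$,

$$|S(t)v|_\gamma\le C_{\zeta,\gamma}\,t^{\zeta-\gamma}|v|_\zeta\qquad(0\le\zeta\le\gamma<2), \tag{2}$$

$$|S(t)v-v|_0\le C_\zeta\, t^{\zeta}|v|_\zeta\qquad(0<\zeta\le1). \tag{3}$$

**The path.** The function $x:[0,T]\to\mathbb R$ is $\eta$-Hölder, with $1/2<\eta<1$. We fix $\alpha$ with $1-\eta<\alpha<\eta$. This includes the range $1-\eta<\alpha<1/2$ of [1].

**The nonlinearity.** The map $\sigma:X\to X$ is Fréchet differentiable, and $\sigma'$ is bounded and locally Lipschitz. Moreover, $\sigma$ maps $X_\alpha$ into itself, is locally Lipschitz there, and satisfies $|\sigma(v)|_\alpha\le C(1+|v|_\alpha)$. As in [1], "locally Lipschitz" means Lipschitz on every ball.

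Write $\hat\delta f(s,t)=f(t)-S(t-s)f(s)$. The space $\hat C_\kappa([a,b];X_\gamma)$ consists of the continuous $f:[a,b]\to X_\gamma$ with $|\hat\delta f(s,t)|_\gamma\le C(t-s)^\kappa$ for $a\le s<t\le b$. The usual Hölder space is denoted by $C^\kappa$. The *Young convolution* is the limit in $X$, over partitions of $[s,t]$ with mesh tending to zero,

$$I_f(s,t)=\lim\sum_i S(t-t_i)f(t_i)\,\big(x(t_{i+1})-x(t_i)\big). \tag{4}$$

A *mild solution* of (1) is a function $y:[0,T]\to X$ such that $\sigma(y)\in\hat C_\alpha([0,T];X)$ and

$$y(t)=S(t)\psi+I_{\sigma(y)}(0,t),\qquad 0\le t\le T.$$

The symbol $\lesssim$ hides constants depending only on $T$, $x$, $\sigma$, the semigroup, the spaces and the exponents.

**Theorem.** *For every $\psi\in X_\alpha$, equation (1) has exactly one mild solution $y$. Let $\alpha\le\gamma<\alpha+\eta$ and $\kappa=\alpha+\eta-\gamma$. Then $w(t)=y(t)-S(t)\psi$ takes values in $X_\gamma$, and*

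$$|\hat\delta y(s,t)|_\gamma+|w(t)-w(s)|_\gamma\lesssim(1+|\psi|_\alpha)(t-s)^\kappa,\qquad 0\le s<t\le T. \tag{5}$$

*Consequently:*

* **(a)** *$y\in\hat C_\kappa([a,T];X_\gamma)\cap C^\kappa([a,T];X_\gamma)$ for every $a\in(0,T)$.*
* **(b)** *$|y(t)|_\gamma\lesssim(1+|\psi|_\alpha)\,t^{\alpha-\gamma}$ for $0<t\le T$. In particular, $y(t)\in D(A)$ for $t>0$.*
* **(c)** *On $[0,T]$, both $|y(t)|_\alpha$ and $|\hat\delta y(s,t)|_\alpha/(t-s)^\alpha$ are bounded. The function $y$ is $X_\alpha$-continuous on $(0,T]$. It is $X_\alpha$-continuous at $0$, and so lies in $\hat C_\alpha([0,T];X_\alpha)$, if and only if $S(t)\psi\to\psi$ in $X_\alpha$ as $t\downarrow0$.*

This contains the main theorem of [1] (Theorem 3.2 of the arXiv version), after two slips in its printed statement are corrected. Section 4 compares the statements clause by clause and shows by counterexample that both corrections are necessary.

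## 2. Earlier proofs and what is new

Well-posedness for equations of this type goes back to Maslowski and Nualart [11], Gubinelli, Lejay and Tindel [8], and Gubinelli and Tindel [9]. The $D(A)$-regularity theorem is due to Addona, Lorenzi and Tessitore [1].

Their proof imports the semigroup sewing lemma of [9]; see also [7]. It proves an a priori bound by iterating over short intervals, solves the equation locally, and glues the local solutions. The sewing lemma gains only $\varepsilon<1$ units of spatial regularity, since its proof needs $(t-r)^{-\varepsilon}$ to be integrable. So the first pass stops short of $D(A)$. To reach $D(A)$, one must prove new time regularity for $\sigma(y)$ in an intermediate space, away from $t=0$, and apply the lemma again.

The sequels treat rougher initial data [2] and linear equations with rougher paths [3], neither of which we consider. They use a modified semigroup sewing lemma with the same restriction $\varepsilon<1$. The recent direct construction of the convolution in [6] also applies the smoothing estimates inside uniform dyadic Riemann sums.

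**The new contribution is the proof.** We first pass to the limit in (4) in the base space $X$, using no smoothing. We then apply smoothing once to each of a sequence of blocks shrinking geometrically towards $t$. This gives

$$|I_f(s,t)|_\gamma\lesssim\int_s^t(t-r)^{\alpha+\eta-\gamma-1}\,\|f\|_r\,dr,\qquad \alpha\le\gamma<\alpha+\eta, \tag{6}$$

where

$$\|f\|_r=\sup_{0\le u\le r}|f(u)|_\alpha+\sup_{0\le u<v\le r}\frac{|f(v)-f(u)|_0}{(v-u)^\alpha}.$$

There is no obstruction at $\gamma=1$, so no bootstrap is needed. The right side is a Volterra integral, so one contraction solves the equation on all of $[0,T]$. The only theorem we quote in the proof is Banach's fixed point theorem.

Compared with [1], the argument also allows $\alpha<\eta$ in place of $\alpha<1/2$, and gives uniqueness among all mild solutions. It replaces the rate $t^{\eta+\alpha-2-\mu-\varepsilon}$ for $|y(t)|_{1+\mu}$ by the optimal rate $t^{\alpha-1-\mu}$. We claim no priority over [2] for these by-products.

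Several ingredients are classical. Lemma 1 and its proof are Young's [13]. That (4) can be read as an ordinary Young integral is known; see [10, §2.2]. Geometric subdivision at a singular endpoint is a standard device (for improper Young integrals, see [4]). Splitting a vector into a smoother part and a smaller part is the basic idea of real interpolation. Exponential weights are due to Bielecki [5]. Using one weight for invariance and another for contraction follows [11, 12], where Volterra-type bounds come from fractional calculus.

## 3. Proof of the theorem

### 3.1. Young's inequality

**Lemma 1.** *Let $g:[s,t]\to X$ satisfy $|g(v)-g(u)|_0\le K|v-u|^\alpha$. Then the sums $\Sigma_P=\sum_i g(t_i)(x(t_{i+1})-x(t_i))$ converge as the mesh $|P|$ of the partition $P$ tends to $0$, and their limit satisfies*

$$\Big|\int_s^t g\,dx-g(s)\big(x(t)-x(s)\big)\Big|_0\lesssim K(t-s)^{\alpha+\eta}.$$

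*Proof.* If $P$ has $m\ge1$ interior points, one of them satisfies $t_{i+1}-t_{i-1}\le2(t-s)/m$. Deleting it subtracts $(g(t_i)-g(t_{i-1}))(x(t_{i+1})-x(t_i))$ from $\Sigma_P$. This vector has norm $\lesssim K((t-s)/m)^{\alpha+\eta}$. Delete all interior points in this way. Since $\sum_m m^{-\alpha-\eta}<\infty$, the stated bound holds with $\Sigma_P$ in place of the integral.

If $P'$ refines $P$, applying this bound on each interval of $P$ gives $|\Sigma_{P'}-\Sigma_P|_0\lesssim K(t-s)|P|^{\alpha+\eta-1}$. Any two partitions have a common refinement, so the sums are Cauchy. ∎

### 3.2. The Volterra inequality

For $f:[0,T]\to X$, put

$$K_t(f)=\sup_{0\le u<v\le t}\frac{|\hat\delta f(u,v)|_0}{(v-u)^\alpha}.$$

Let $E$ be the Banach space of functions $f:[0,T]\to X_\alpha$ with $\|f\|_T<\infty$. By (3), the increments $\hat\delta f(u,v)$ and $f(v)-f(u)$ differ in $X$ by at most $C(v-u)^\alpha|f(u)|_\alpha$. Hence, for every $f:[0,T]\to X_\alpha$,

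$$\|f\|_t\lesssim\sup_{u\le t}|f(u)|_\alpha+K_t(f)\lesssim\|f\|_t. \tag{7}$$

In particular, $E\subset\hat C_\alpha([0,T];X)$.

Let $f\in\hat C_\alpha([0,T];X)$. For fixed $t$, the function $g(r)=S(t-r)f(r)$ satisfies $g(v)-g(u)=S(t-v)\,\hat\delta f(u,v)$, so it is $\alpha$-Hölder in $X$. By Lemma 1, the limit (4) exists, and

$$\big|I_f(s,t)-(x(t)-x(s))\,S(t-s)f(s)\big|_0\lesssim K_t(f)\,(t-s)^{\alpha+\eta}. \tag{8}$$

In particular, $|I_f(s,t)|_0=O((t-s)^\eta)$. Splitting the Riemann sums at $u\in[s,t]$ gives

$$I_f(s,t)=S(t-u)I_f(s,u)+I_f(u,t). \tag{9}$$

Apply (9) at the midpoint of $[s,t]$, then at the midpoint of the right half, and so on. The leftover term tends to $0$ in $X$, so

$$I_f(s,t)=\sum_{n\ge1}S(h_n)\,I_f(t-2h_n,\,t-h_n),\qquad h_n=2^{-n}(t-s). \tag{10}$$

Thus each block is smoothed for a time equal to its own length.

**Lemma 2.** *If $f\in E$ and $\alpha\le\gamma<\alpha+\eta$, then $I_f(s,t)\in X_\gamma$ and (6) holds.*

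*Proof.* Put $\kappa=\alpha+\eta-\gamma\in(0,1)$. Write $I_f(t-2h_n,t-h_n)=p_n+q_n$, where $p_n$ is the leading term in (8) and $q_n$ is the remainder. By (2), (7) and (8),

$$|p_n|_\alpha\lesssim h_n^{\eta}\,\|f\|_{t-h_n},\qquad |q_n|_0\lesssim h_n^{\alpha+\eta}\,\|f\|_{t-h_n}. \tag{11}$$

After smoothing by (2), the two parts obey the same bound:

$$|S(h_n)(p_n+q_n)|_\gamma\lesssim h_n^{\alpha-\gamma}|p_n|_\alpha+h_n^{-\gamma}|q_n|_0\lesssim h_n^\kappa\,\|f\|_{t-h_n}.$$

So (10) converges absolutely in $X_\gamma$. Its sum there is still $I_f(s,t)$, because $X_\gamma\hookrightarrow X$. Finally, $r\mapsto\|f\|_r$ is nondecreasing and $\kappa<1$, so

$$h_n^\kappa\,\|f\|_{t-h_n}\le2\int_{t-h_n}^{t-h_{n+1}}(t-r)^{\kappa-1}\|f\|_r\,dr.$$

Summing over $n$ gives (6). ∎

### 3.3. Existence and uniqueness

Put $Jf(t)=I_f(0,t)$. By (9), $\hat\delta Jf=I_f$. We seek a fixed point in $E$ of

$$\Phi(y)=S(\cdot)\psi+J\sigma(y).$$

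For $\lambda>0$, the norm $N_\lambda(f)=\sup_{0<t\le T}e^{-\lambda t}\|f\|_t$ is equivalent to $\|f\|_T$.

**The convolution.** For $f\in E$ and $u<v\le t$, inequality (6) with $\gamma=\alpha$ gives

$$\frac{|I_f(u,v)|_\alpha}{(v-u)^\alpha}\lesssim N_\lambda(f)\int_u^v(v-r)^{\eta-\alpha-1}e^{\lambda r}\,dr\le\Gamma(\eta-\alpha)\,\lambda^{\alpha-\eta}e^{\lambda t}N_\lambda(f).$$

This bounds $K_t(Jf)$. With $u=0$, it also bounds $\sup_{v\le t}|Jf(v)|_\alpha$. By (7),

$$N_\lambda(Jf)\lesssim\lambda^{\alpha-\eta}N_\lambda(f), \tag{12}$$

with a constant independent of $\lambda$.

**The nonlinearity.** For $y,z\in E$ and $t\le T$,

$$\|\sigma(y)\|_t\lesssim1+\|y\|_t,\qquad \|\sigma(y)-\sigma(z)\|_t\le C_R\|y-z\|_t\quad\text{if }\|y\|_T,\|z\|_T\le R. \tag{13}$$

The bounds on the $X_\alpha$-suprema are hypotheses. The first Hölder bound holds because $\sigma$ is Lipschitz on $X$. For the second, write $\sigma(y)-\sigma(z)=Bd$, where

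$$d=y-z,\qquad B(r)=\int_0^1\sigma'\big(z(r)+\theta d(r)\big)\,d\theta.$$

Since $\sigma'$ is bounded and Lipschitz on balls, $B$ is bounded and $\alpha$-Hölder in $\mathcal L(X)$, uniformly over $\|y\|_T,\|z\|_T\le R$. The bound then follows from

$$B(v)d(v)-B(u)d(u)=B(v)\big(d(v)-d(u)\big)+\big(B(v)-B(u)\big)d(u).$$

**The fixed point.** Since $\hat\delta(S(\cdot)\psi)=0$, (7) gives $\|S(\cdot)\psi\|_T\le C_0|\psi|_\alpha$. By (12), (13) and $\alpha<\eta$, we can fix $\lambda_0$, independent of $\psi$, such that

$$N_{\lambda_0}(\Phi(y))\le C_0|\psi|_\alpha+\tfrac12\big(1+N_{\lambda_0}(y)\big)\qquad(y\in E).$$

So $\Phi$ preserves the closed ball $\{N_{\lambda_0}\le\rho\}$ for every $\rho\ge\rho_0:=1+2C_0|\psi|_\alpha$. On this ball, $\|y\|_T\le R:=\rho e^{\lambda_0T}$, and therefore

$$N_\lambda(\Phi(y)-\Phi(z))\lesssim C_R\,\lambda^{\alpha-\eta}N_\lambda(y-z).$$

For large $\lambda$, this makes $\Phi$ a contraction of the ball in the complete metric given by $N_\lambda$. Hence every such ball contains exactly one fixed point. The balls are nested and exhaust $E$, so $\Phi$ has exactly one fixed point $y$ in $E$. It is a mild solution, and the choice $\rho=\rho_0$ shows that

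$$\|\sigma(y)\|_T\lesssim1+|\psi|_\alpha. \tag{14}$$

**Every mild solution lies in $E$.** Let $z$ be a mild solution and $f=\sigma(z)$. By (8), $|\hat\delta z(s,t)|_0=|I_f(s,t)|_0=O((t-s)^\eta)$, so $K_T(z)<\infty$. By (2), the $n$th term of (10) is $O(h_n^{\eta-\alpha})$ in $X_\alpha$, so $z$ is bounded in $X_\alpha$. Thus $z\in E$ by (7), and $z=y$.

### 3.4. Regularity

Let $f=\sigma(y)$, so that $w=Jf$ and $\hat\delta y=I_f$. By (6) and (14),

$$|I_f(s,t)|_\gamma\lesssim(1+|\psi|_\alpha)(t-s)^\kappa.$$

This is the first half of (5). Taking $s=0$ and adding $|S(t)\psi|_\gamma\lesssim t^{\alpha-\gamma}|\psi|_\alpha$ proves (b). The value $\gamma=1$ is allowed because $\alpha<1<\alpha+\eta$.

It remains to treat ordinary increments. For $\zeta\in\{0,\alpha\}$ and $h,k>0$ with $h+k\le T$,

$$|S(h+k)v-S(h)v|_\gamma\lesssim\min(1,k/h)\,h^{\zeta-\gamma}|v|_\zeta. \tag{15}$$

The bound with $1$ follows from (2). For the bound with $k/h$, factor the operator as $S(h/2)(S(k)-\mathrm{Id})S(h/2)$ and apply (2), (3), (2) along $X_\zeta\to X_1\to X_0\to X_\gamma$.

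With $k=t-s$, we have

$$w(t)-w(s)=I_f(s,t)+(S(k)-\mathrm{Id})I_f(0,s).$$

The last term vanishes if $s=0$. Otherwise, expand $I_f(0,s)$ by (10), with $h_n=2^{-n}s$. By (11) and (15),

$$|(S(k)-\mathrm{Id})I_f(0,s)|_\gamma\lesssim\|f\|_T\Big(\sum_{h_n\le k}h_n^\kappa+k\sum_{h_n>k}h_n^{\kappa-1}\Big)\lesssim\|f\|_T\,k^\kappa,$$

since both sums are geometric and $0<\kappa<1$. This proves (5).

By (15), $S(\cdot)\psi$ is Lipschitz from $[a,T]$ into $X_\gamma$, so (a) follows from (5). Part (c) follows from the case $\gamma=\alpha$, $\kappa=\eta>\alpha$ of (5), (a) and (b), because $w$ is $X_\alpha$-continuous on $[0,T]$ and $w(0)=0$. The theorem is proved. ∎

## 4. Comparison with the statement in [1]

### Hypotheses

Estimate (2) is Hypothesis 2.1(ii)(a) of [1]. Estimate (3) is the case $\nu=0$ of Hypothesis 2.1(ii)(b), which reads $\|S(t)-\mathrm{Id}\|_{X_\mu\to X_\nu}\le Ct^{\mu-\nu}$. That hypothesis is printed for $\nu>0$, although the proof in [1] uses it with $\nu=0$.

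In either reading, (3) is no extra assumption. For $\zeta=1$, it follows from $S(t)v-v=\int_0^tS(r)Av\,dr$. For $0<\zeta<1$ and $v\in X_\zeta$, the printed hypothesis gives $S(h)v\to v$ in $X$. Therefore

$$S(t)v-v=\sum_{n\ge1}(S(h_n)-\mathrm{Id})S(h_n)v,\qquad h_n=2^{-n}t,$$

and the $n$th term has norm $\lesssim h_n\cdot h_n^{\zeta-1}|v|_\zeta$. Summing gives (3).

The definition of $\hat C_\kappa$ in [1] also asks that $\hat\delta f$ be continuous on $\{s<t\}$. This is automatic. Indeed, the proof of (15) with $\zeta=0$ shows that $S(\cdot)$ is continuous from $(0,T]$ into $\mathcal L(X,X_\gamma)$ for every $\gamma\in[0,2)$.

### Conclusions

| Assertion of [1, Theorem 3.2] | Where it is proved |
|---|---|
| There is a unique mild solution in $\hat C_\alpha([0,T];X_\alpha)$ | Section 3.3 and (c); see Correction 1 |
| $y\in\hat C_{\eta+\alpha-\gamma}([a,T];X_\gamma)$ | (a); see Correction 2 |
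| $\lvert y(t)\rvert_{1+\mu}\le c\,t^{\eta+\alpha-2-\mu-\varepsilon}$ for $0\le\mu<\eta+\alpha-1$ | (b) with $\gamma=1+\mu$, which is better by the factor $t^{1-\eta+\varepsilon}$ |
| $y(t)\in D(A)$ for $t>0$ | (b) with $\gamma=1$ |
| $y$ is $(\eta-\beta)$-Hölder from $[a,T]$ into $X_{\alpha+\beta}$ for $0\le\beta<\eta$ | (a) with $\gamma=\alpha+\beta$ |

For the examples, take

$$X=\ell^\infty,\qquad (Av)_n=-nv_n,\qquad |v|_\gamma=\sup_{n\ge1}n^\gamma|v_n|,\qquad b=(n^{-\alpha})_{n\ge1}\in X_\alpha.$$

This sectorial operator satisfies Hypothesis 2.1 of [1]. Indeed, $n^\theta e^{-nt}\lesssim t^{-\theta}$ for $\theta\ge0$, and $1-e^{-nt}\le(nt)^\theta$ for $0\le\theta\le1$.

**Correction 1: continuity at $t=0$.** Read literally, membership in $\hat C_\alpha([0,T];X_\alpha)$ includes $X_\alpha$-continuity at $0$, and this can fail. For $\sigma=0$ and $\psi=b$,

$$|y(t)-\psi|_\alpha=\sup_n(1-e^{-nt})=1\qquad\text{for all }t>0.$$

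Part (c) proves everything else in that membership and gives the exact condition for continuity at $0$. The same example has $|y(1/n)|_\gamma\ge e^{-1}n^{\gamma-\alpha}$, so the rate in (b) is optimal.

**Correction 2: the lower limit for $\gamma$.** The printed range is $\eta+\alpha-1\le\gamma<\eta+\alpha$. The exponents produced in Step 3 of the proof in [1] fill only $[\alpha,\eta+\alpha)$, which is our range. For $\gamma<\alpha$, the claimed time exponent exceeds $\eta$, and the claim is false.

To see this, take $\sigma\equiv b$, $\psi=0$ and $x(t)=-(T-t)^\eta$. Then

$$\big(\hat\delta y(T-h,T)\big)_n=\eta\,n^{-\alpha}\int_0^he^{-nr}r^{\eta-1}\,dr.$$

The first coordinate is at least $e^{-T}h^\eta$, so no time exponent above $\eta$ is possible in any $X_\gamma$. For $\gamma<\alpha$, the exponent $\eta$ itself follows from (a) and the embedding $X_\alpha\hookrightarrow X_\gamma$.

Taking $h=T$ gives $y_n(T)\ge c\,n^{-\alpha-\eta}$ with $c>0$. Hence $y(T)\notin X_\gamma$ for $\gamma>\alpha+\eta$, and the upper threshold cannot be raised either.

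## 5. The integral form of the equation

The first application in [1] is obtained there by approximating $x$ with smooth paths. It follows directly from the estimates above.

**Corollary.** *For $0\le t\le T$,*

$$y(t)=\psi+\int_0^tAy(r)\,dr+\int_0^t\sigma(y(r))\,dx(r).$$

*Proof.* Put $f=\sigma(y)\in E$. By (a) and (b), $Ay$ is continuous on $(0,T]$ and integrable. The last integral exists by Lemma 1. Let $D(t)$ be the left side minus the right side. Then $D$ is continuous in $X$ and $D(0)=0$.

For $0<s<t$, we have $y(s)\in D(A)$, so $S(t-s)y(s)-y(s)=\int_s^tAS(r-s)y(s)\,dr$. Hence

$$D(t)-D(s)=\Big(I_f(s,t)-\int_s^tf\,dx\Big)-\int_s^tA\,\hat\delta y(s,r)\,dr.$$

The first term is $O((t-s)^{\alpha+\eta})$ in $X$, by Lemma 1, (8) and (3). So is the second, by (5) with $\gamma=1$. Both bounds are uniform in $s$ and $t$. Since $\alpha+\eta>1$, the function $D$ is constant, and therefore zero. ∎
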